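\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rP}{\mathrm P}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

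\title{The classification of homological bilinear forms\\ of gentle algebras and of their root categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jim\'enez Gonz\'alez and Mr\'oz described the symmetrized Cartan matrix of a gentle algebra. We classify the Cartan matrices themselves up to integral congruence, for gentle algebras of arbitrary global dimension. Apart from seven explicit families of coincidences, a complete invariant is given by the number of simple modules, the multi-clock condition and a reduction modulo two of the Avella-Alaminos Geiss invariant. We determine which invariants occur, give a normal form, and extend the classification to skew-gentle algebras. The same data classify the root categories of gentle algebras, without exceptions. In finite global dimension we also determine which isometries are induced by equivalences of root categories.
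\end{abstract}

\noindent\emph{Keywords:} gentle algebra, marked ribbon graph, homological bilinear form, Cartan matrix, root category.

\noindent\emph{2020 MSC:} 16G20, 16E35, 16E20, 15A63, 05E10.

\section{Introduction}

A derived equivalence between finite dimensional algebras induces an isometry of their homological bilinear forms, that is, an integral congruence of their Cartan matrices. Congruence of non-symmetric integral matrices is hard to decide. The form is therefore usually studied through weaker invariants: the elementary divisors, the quadratic Euler form and the Coxeter polynomial. In this paper we treat the whole form for the class of gentle algebras.

Gentle algebras have been classified up to derived equivalence by means of surfaces with line fields \cite{LP,APS}, following the combinatorial invariant of Avella-Alaminos and Geiss \cite{AAG} (the AAG invariant) and the geometric models of \cite{HKK,OPS}. The three weaker invariants are known as well. The elementary divisors of the Cartan matrix $C_A$ were found by Holm and Bessenrodt--Holm \cite{Ho,BH}. The main theorem of Jim\'enez Gonz\'alez and Mr\'oz \cite[Theorem A]{JM} expresses $C_A+C_A^{\rm tr}$ through the incidence matrix of a graph. It shows that the Euler form $q_A$ is non-negative, and gives its corank and Dynkin type in terms of a parameter $\nabla_A\in\{0,1\}$, which records the \emph{multi-clock condition}. The Coxeter polynomial is computed in \cite[Theorem C]{JM} and studied further in \cite{Mr}.

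The closest earlier results on the bilinear form itself concern two special cases. Bobi\'nski, Geiss and Skowro\'nski \cite[Theorem C]{BGS} classify it for derived discrete one-cycle algebras of finite global dimension. The strong Gram classification of non-negative unit forms of Dynkin type $\mathbb A$ by Jim\'enez Gonz\'alez \cite{JG} covers the gentle algebras with acyclic quiver and $\nabla_A=1$. In both cases $C_A$ is invertible over $\Z$.

Throughout, $k$ is an arbitrary field. A gentle algebra $A=kQ/I$ is finite dimensional, and $Q$ is connected and has at least one arrow. The AAG invariant of $A$ is a multiset of pairs $(n,m)$ of non-negative integers. Replace each pair by the symbol $n^+$ if $n+m$ is even, and by $n^-$ if $n+m$ is odd. Denote the resulting multiset by $\cF_A$, and call
\[
\tp(A):=(|Q_0|,\nabla_A,\cF_A)
\]
the \textbf{type} of $A$. Our first main result is the following.

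\begin{theoremA}[Theorem \ref{thm:A}]
The Cartan matrices of two gentle algebras $A$ and $A'$ are congruent over $\Z$ if and only if $\tp(A)=\tp(A')$ or the two types form an exceptional pair. There are seven families of exceptional pairs, listed in Definition \ref{def:exc}, and in all of them the Euler form has rank $3$ or $4$.
\end{theoremA}

The full version also lists the types that occur, and the proof brings every Cartan matrix to an explicit normal form. The quadratic form $q_A$ depends only on $|Q_0|$, $|Q_1|$ and $\nabla_A$. By Theorem A the bilinear form determines, outside the exceptional pairs, the whole marked surface of $A$. It is strictly finer than the three weaker invariants taken together (Example \ref{ex:three}). The classification extends to skew-gentle algebras (Corollary \ref{cor:skew}), a direction proposed in \cite{JM}.

The second result gives the categorical meaning of the type. Let $\cR(A)$ be the \emph{root category} of $A$, that is, the triangulated hull of the orbit category $(\per A)/[2]$, cf.\ \cite{PX,Ke,Fu}. Its Grothendieck group is $K_0(\per A)$. Let $\rP(A)\subseteq K_0(\per A)$ consist of zero and the classes of the indecomposable perfect complexes.

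\begin{theoremB}[Theorem \ref{thm:B}]
For gentle algebras $A$ and $A'$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is a $k$-linear triangle equivalence $\cR(A)\simeq\cR(A')$.
\item[\rm(b)] Some isometry of the homological bilinear forms maps $\rP(A)$ onto $\rP(A')$.
\item[\rm(c)] $\tp(A)=\tp(A')$.
\end{enumerate}
If the rank of $q_A$ is not $3$ or $4$, these conditions hold if and only if $C_A$ and $C_{A'}$ are congruent over $\Z$.
\end{theoremB}

Along the way we replace the inclusions for $\rP(A)$ in \cite[Theorem B]{JM} by an equality. The third result concerns individual isometries.

\begin{theoremC}[Theorem \ref{thm:C}]
Let $A$ and $A'$ be gentle algebras of finite global dimension. An isometry of their homological bilinear forms is induced by a $k$-linear triangle equivalence $\cR(A)\simeq\cR(A')$ if and only if it maps $\rP(A)$ onto $\rP(A')$. If the rank of $q_A$ is not $3$ or $4$, then every isometry is so induced.
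\end{theoremC}

Theorem C is false without the assumption on the global dimension (Example \ref{ex:nolift}). We do not determine the induced isometries in that case.

The proofs use the graph model of \cite{JM}, with signs allowed on half-edges. Sliding one edge along another preserves the root category, and such slides reduce every graph to a normal form. Slides and the unsigned normal form come from the classical classification of surfaces, cf.\ the ``caravans'' of chord diagrams in \cite{BG}. Their categorical effect is a $2$-periodic version of the change of arc system in \cite{HKK}. We give direct proofs of both facts. Theorem C also uses a theorem of A'Campo \cite{AC} on braid groups.

\section{Preliminary notions}

An \textbf{isometry} between free abelian groups with bilinear forms is a group isomorphism preserving the forms. For a finite set $V$, the group $\Z^V$ has the canonical basis $\{\be_\alpha\}$ and the standard scalar product $x\cdot y$. For $v=|V|$ we denote by $\mathsf A_{v-1}$ and $\mathsf D_v$ the sublattices of vectors with zero and with even coordinate sum. Their determinants are $v$ and $4$, respectively.

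\subsection{Bidirected marked ribbon graphs}

By a \textbf{graph} $G$ we always mean a finite connected bidirected marked ribbon graph. It has a non-empty set $V$ of vertices and a set $H$ of half-edges with a fixed point free involution $h\mapsto\bar h$. The set $E$ of edges consists of the pairs $[h]=\{h,\bar h\}$. Each half-edge $h$ is attached to a vertex $z(h)$ and carries a sign $\sigma(h)=\pm1$. The half-edges at a vertex are linearly ordered, and half-edges at different vertices are incomparable. The \textbf{word} of a vertex lists its half-edges in decreasing order. The graph with one vertex and no edges is allowed.

The \textbf{sign} of the edge $[h]$ is $\eps(h):=-\sigma(h)\sigma(\bar h)$. The graph is \textbf{balanced} if the product of the signs along every closed walk is $+1$. We put $\nabla_G=1$ in this case and $\nabla_G=0$ otherwise.

Let $K=K(G):=\Z^E$, and identify edges with basis vectors. For $x\in K$ put $x_h:=\sigma(h)x_{[h]}$, so that $x_{\bar h}=-\eps(h)x_h$. Define a bilinear form on $K$ and a map $\partial\colon K\to\Z^V$ by
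\begin{equation}\label{eq:form}
\langle x,y\rangle:=\sum_{e\in E}x_ey_e+\sum_{h>h'}x_hy_{h'},
\qquad
\partial x:=\sum_{h\in H}x_h\be_{z(h)} .
\end{equation}
Thus $\partial$ is the transposed incidence matrix. Expanding both sides gives the identity of \cite[Theorem A]{JM},
\begin{equation}\label{eq:sym}
\langle x,y\rangle+\langle y,x\rangle=\partial x\cdot\partial y .
\end{equation}

\subsection{Faces and types}

Let $\rho$ be the permutation of $H\sqcup V$ with one cycle $(\alpha,h_1,\dots,h_l)$ for each vertex $\alpha$ with word $h_1\cdots h_l$. Put $\phi(h):=\rho(\bar h)$ for $h\in H$ and $\phi(\alpha):=\rho(\alpha)$ for $\alpha\in V$. The orbits of $\phi$ are the \textbf{faces} of $G$. A face $F$ has \textbf{symbol} $n^\pm$, where $n=|F\cap V|$ and the sign is $\prod_{h\in F\cap H}\eps(h)$. The number of negative faces is even, since $\prod_{h\in H}\eps(h)=1$.

Let $\cF_G$ be the multiset of symbols. The \textbf{type} of $G$ is $\tp(G):=(|E|,\nabla_G,\cF_G)$. We write $p^+$ and $p^-$ for the numbers of faces with symbols $0^+$ and $0^-$.

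\subsection{Root categories}

Let $\cA(G)$ be the following $\Z/2$-graded $k$-category. Its objects are the edges of $G$. A basis of its morphisms consists of the identities and of one morphism $p_{hh'}\colon[h]\to[h']$ for each pair $h>h'$. This morphism is even if $\sigma(h)=\sigma(h')$ and odd otherwise. We set $p_{h'h''}\circ p_{hh'}=p_{hh''}$, and all other composites of two such morphisms are zero.

We view $\cA(G)$ as a $\Z/2$-graded dg category with zero differential. The \textbf{root category} $\cR(G)$ is the homotopy category of its pretriangulated hull, that is, of its one-sided twisted complexes \cite{BK}. It is a $2$-periodic triangulated category generated by the edges. Its Euler form $\dim\Hom(X,Y)-\dim\Hom(X,Y[1])$ pulls back to \eqref{eq:form} along the surjection $K(G)\to K_0(\cR(G))$. Recall from \cite{BK} that quasi-equivalent dg categories have quasi-equivalent pretriangulated hulls.

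\subsection{Gentle algebras}

We use the following facts from \cite{JM}.
\begin{enumerate}
\item[(G1)] Gentle bound quivers correspond to the graphs $G$ with $\sigma\equiv+1$ that have a vertex of degree at least two. Here $Q_0=E$ and $|Q_1|=2|E|-|V|$, and the non-trivial paths outside $I$ correspond to the pairs $h>h'$ \cite[Subsection 3.2]{JM}.
\item[(G2)] We have $\nabla_A=1$ if and only if $G$ is bipartite \cite[Theorem A]{JM}.
\item[(G3)] The pairs $(n,m)$ of the AAG invariant correspond to the faces of $G$. The face of $(n,m)$ contains $n$ vertices and $n+m$ half-edges. The global dimension is finite if and only if $n>0$ for all faces \cite[Subsection 3.4]{JM}.
\item[(G4)] For a walk $w=e_1\cdots e_l$ from $\alpha$ to $\beta$ put $\inc(w)=e_1-e_2+\dots\pm e_l$, so that $\partial\inc(w)=\be_\alpha-(-1)^l\be_\beta$. Then $\rP(A)$ is the set of all vectors $\pm\inc(w)$, and it contains every $x$ with $q_A(x)\le1$ \cite[Theorem 5.1 and Subsection 5.1]{JM}.
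\end{enumerate}
All edges of such a graph are negative, so $\tp(A)=\tp(G)$. By (G1), $\cA(G)$ is the category of indecomposable projective $A$-modules, and \eqref{eq:form} has Gram matrix $C_A$.

We put $\cR(A):=\cR(G)$. This is the triangulated subcategory generated by the stalk complexes in the homotopy category of $2$-periodic complexes $X^0\rightleftarrows X^1$ of finitely generated projective $A$-modules. The map $X\mapsto[X^0]-[X^1]$ identifies $K_0(\cR(A))$ with $K_0(\per A)=K(G)$. The \textbf{folding} of a bounded complex is the $2$-periodic complex obtained by summing its even terms and its odd terms.

\section{Moves and normal forms}

\subsection{Moves}

\begin{definition}
A \textbf{move} is one of the following changes $G\leadsto G'$. Each comes with an isomorphism $\mu\colon K(G')\to K(G)$, which fixes all edges not mentioned.
\begin{enumerate}
\item[(a)] \textbf{Reversal} of an edge $e$ changes $\sigma$ on both half-edges of $e$. Here $\mu(e)=-e$.
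\item[(b)] \textbf{Switching} at a vertex $\alpha$ changes $\sigma$ on all half-edges at $\alpha$.
\item[(c)] Let $a$ and $b$ be neighbouring letters of a word, with $[a]\ne[b]$. The \textbf{slide} of $a$ over $b$ moves $a$ to the position directly after $\bar b$ if $a$ stood before $b$, and directly before $\bar b$ if $a$ stood after $b$. It multiplies $\sigma(a)$ by $\eps(b)$. Here $\mu([a])=[a]-\sigma(a)\sigma(b)[b]$, with the signs of $G$.
\end{enumerate}
\end{definition}

The inverse of a slide over $b$ is a slide over $\bar b$. We have $\partial\mu=\partial'$, except that switching at $\alpha$ changes the sign of the coordinate $\alpha$. We often regard a move as a change of basis in $K(G)$.

\begin{lemma}\label{lem:type}
Moves preserve the type, and the symbol of the face containing any given vertex.
\end{lemma}

\begin{proof}
Reversals and switchings change neither $\phi$ nor the signs of closed walks. A graph is balanced if and only if switchings can make all its edges positive. Slides commute with switchings, and a slide in a graph with only positive edges gives another such graph. Hence slides preserve $\nabla$.

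Let $a$ stand directly before $b$, so that $\phi(\bar a)=b$, and slide $a$ over $b$. The only edge sign that can change is $\eps'(a)=\eps(a)\eps(b)$. If $a$ also stands directly after $\bar b$, then $\phi'=\phi$, and $a$ and $\bar a$ lie in the same face. So no symbol changes. Otherwise $\phi'$ differs from $\phi$ in three values:
\[
\phi'(\bar a)=\phi(b),\qquad \phi'(\phi^{-1}(a))=b,\qquad \phi'(b)=a .
\]
Thus $b$ is removed from its place after $\bar a$ and inserted before $a$. The signs of the faces are preserved, because $\eps'(\bar a)=\eps(\bar a)\eps(b)$ and $\eps'(b)\eps'(a)=\eps(a)$.
\end{proof}

\begin{proposition}\label{prop:move}
A move $G\leadsto G'$ induces a $k$-linear triangle equivalence $\cR(G')\to\cR(G)$ which sends each edge $e$ to an object of class $\mu(e)$. In particular, $\mu$ is an isometry.
\end{proposition}

\begin{proof}
Switching does not change $\cA(G)$, and reversal replaces an object by its shift. So consider a slide with $a$ directly before $b$. After reversing $[b]$ we may assume that $p_{ab}$ is odd. Then $\mu([a])=[a]+[b]$ and $\sigma'(a)=\sigma(\bar b)$.

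Take a second copy $[b]^*$ of the object $[b]$. Call its half-edges $b^*$ and $c$, and put $\pi(b^*)=b$, $\pi(c)=\bar b$ and $\pi(h)=h$ for $h\in H$. Let $Z$ be the twisted complex $[a]\oplus[b]^*$ with differential $p_{ab}$. Let $\mathcal E$ be the full dg subcategory on $Z$ and the edges other than $[a]$. These objects generate $\cR(G)$, since $[a]$ is the cone of the inclusion $[b]\to Z$. It suffices to show that $\mathcal E$ is quasi-equivalent to $\cA(G')$, with $Z$ corresponding to the slid edge.

A basis of the morphisms of $\mathcal E$ consists of
\begin{itemize}
\item the identities of the summands;
\item the identifications $u\colon[b]\to[b]^*$ and $u'\colon[b]^*\to[b]$;
\item the maps $(x,y):=p_{\pi x,\pi y}$ from the summand of $x$ to that of $y$, for $x,y\in H\cup\{b^*,c\}$ with $\pi x>\pi y$.
\end{itemize}
The differential is the graded commutator with $(a,b^*)$. Up to sign it maps
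\[
(x,a)\mapsto(x,b^*),\qquad (b^*,y)\mapsto(a,y),\qquad u'\mapsto(a,b),\qquad 1_{[a]}\mapsto(a,b^*).
\]
Since $a$ and $b$ are neighbours, every $(x,y)$ involving $a$ or $b^*$ occurs exactly once in this list. The listed elements therefore span an acyclic subcomplex. A complement is spanned by the following cycles: the identities of the objects of $\mathcal E$, the map $u$, and the $(x,y)$ with $x,y\notin\{a,b^*\}$.

Identify $c$ with the moved half-edge of $G'$, and write $(\bar b,c):=u$. The cycles just listed then correspond to the basis of $\cA(G')$, with the correct parities. They compose as in $\cA(G')$, except that $u\circ(x,b)=(x,b^*)$, and this is a boundary. Hence $H^*(\mathcal E)\cong\cA(G')$.

Finally give $(a,y)$ weight $1$, give $(x,a)$ weight $-1$, and give all other basis elements weight $0$. Weights add under composition, the differential raises them by one, and the cohomology has weight $0$. The morphisms of negative weight and the cycles of weight $0$ form a dg subcategory. It maps quasi-isomorphically both to $\mathcal E$ and to $H^*(\mathcal E)$.
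\end{proof}

\subsection{The normal form}

A \textbf{star} with root $o\in V$ is a graph in which every other vertex has degree one and is joined to $o$. A half-edge at $o$ which does not belong to a loop is a \textbf{leg}. We distinguish two kinds of subwords of the root word, called \textbf{blocks}.
\begin{itemize}
\item A \textbf{face block} is a subword $a\ell_1\cdots\ell_n\bar a$ with $n\ge0$ legs $\ell_i$. Its sign is $\eps(a)$.
\item A \textbf{handle} is a subword $bc\bar b\bar c$. It is \textbf{positive} if $\eps(b)=\eps(c)=1$, and \textbf{twisted} if $\eps(b)=-1$ and $\eps(c)=1$.
\end{itemize}

\begin{definition}\label{def:normal}
A star is in \textbf{normal form} if its root word consists, in this order, of some legs, at most one twisted handle, some negative face blocks, some positive face blocks, and some positive handles. We also require the following. Face blocks of equal sign are ordered by size. A twisted handle occurs only if there is no negative face block. We have $\sigma=+1$ everywhere, except on the second half-edge of each positive loop.
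\end{definition}

Following $\phi$, one sees that the inside of a face block $a\ell_1\cdots\ell_n\bar a$ gives a face with symbol $n^{\eps(a)}$. Everything else forms a single face, which contains the root. If there are $v$ vertices, $f$ faces and $g$ handles, then
\begin{equation}\label{eq:euler}
|E|=v+f-2+2g .
\end{equation}
A twisted handle is present exactly when $\nabla=0$ and all faces are positive. Hence a normal form is determined, up to isomorphism, by its type and the symbol of the root face.

\begin{proposition}\label{prop:normal}
For every vertex $o$ of a graph $G$, some sequence of moves without switching at $o$ brings $G$ to a normal form with root $o$. Consequently, two graphs are related by moves and isomorphisms if and only if they have the same type.
\end{proposition}

\begin{proof}
Sliding letter by letter gives the following rule. A subword which stands directly before $b$ and does not contain $\bar b$ can be moved directly after $\bar b$, and back.

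\emph{Step 1: a star.} Suppose that some vertex other than $o$ has degree at least two. By connectedness, one such vertex $\beta$ is joined to $o$ by an edge. Slide all other half-edges at $\beta$ along this edge. Then $\beta$ has degree one, and the only other degree that changes is that of $o$. Repeating this gives a star.

\emph{Step 2: blocks.} Suppose that two loops cross, so that the root word contains $bXcY\bar bZ\bar c$. Move $X$ after $\bar c$. Move $Y$ after $b$ and then after $\bar c$. Move $Z$ before $b$. This creates the handle $bc\bar b\bar c$. A subword following a handle can be moved in front of it, by sliding it over $\bar c$, $b$, $c$ and $\bar b$ in turn.

If there are loops but no two cross, then an innermost loop bounds a face block. A subword following this block can be moved in front of it by the rule.

In both cases a block can be placed at the end of the word, and we continue with the remaining letters. We arrive at a word consisting of legs followed by blocks. The same slides interchange neighbouring blocks. They treat both ends of each loop alike, so an interchange preserves the signs of all loops.

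\emph{Step 3: signs of handles.} In a handle with signs $(s,t)=(\eps(b),\eps(c))$, sliding $b$ over $c$ gives the handle $c\bar b\bar cb$ with signs $(t,st)$. This permutes the three pairs other than $(1,1)$ cyclically. So every handle can be made positive or twisted.

Suppose that there is a twisted handle, and also a second block which is a twisted handle or a negative face block. Place the second block directly after the first. The word then contains $bY\,dX\bar d$, where $Y=c\bar b\bar c$ and $\eps(d)=-1$. Move $Y$ after $\bar d$. This changes the sign of $[b]$ and of no other edge. Then move $dX\bar d$ after $\bar c$, which changes no sign. The word is as before, but the first handle is now positive.

We repeat this as long as possible and sort the blocks. Reversals, and switchings at vertices other than $o$, then give the required $\sigma$.

The last assertion follows from Lemma \ref{lem:type}, on choosing roots in faces with the same symbol.
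\end{proof}

\section{Homological bilinear forms}

In this section we state and prove the full version of Theorem A. Applications are given in Subsection \ref{sub:appl}.

\subsection{Main result}

Consider a triple $(N,\nabla,\cF)$, where $N\ge0$, $\nabla\in\{0,1\}$ and $\cF$ is a multiset of $f$ symbols $n_j^\pm$. Put $v=\sum_jn_j$. We call the triple \textbf{admissible} if the following hold.
\begin{itemize}
\item We have $v\ge1$, and $N=v+f-2+2g$ for an integer $g\ge0$.
\item The number of negative symbols is even, and it is zero if $\nabla=1$.
\item If $\nabla=0$ and there is no negative symbol, then $g\ge1$.
\end{itemize}

\begin{definition}\label{def:exc}
Two admissible triples form an \textbf{exceptional pair} if they have the same $N$, the same number of symbols $0^+$ and no symbol $0^-$, and if their remaining data form, in some order, a row of the following table.
\[
\begin{array}{cl|cl}
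\nabla&\text{symbols with }n>0&\nabla'&\text{symbols with }n>0\\ \hline
1&4^+&0&2^-\,1^-\\
1&3^+\,1^+&0&3^+\\
1&2^+\,2^+&0&1^-\,1^-\,1^+\\
1&2^+\,1^+\,1^+&0&2^+\,1^+\\
1&1^+\,1^+\,1^+\,1^+&0&1^+\,1^+\,1^+\\ \hline
0&4^+&0&2^-\,1^-\,1^+\\
0&2^+\,2^+&0&1^-\,1^-\,1^+\,1^+
\end{array}
\]
\end{definition}

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item[\rm(a)] For graphs $G$ and $G'$, the forms on $K(G)$ and $K(G')$ are isometric if and only if $\tp(G)$ and $\tp(G')$ are equal or form an exceptional pair. In particular, this holds for the homological bilinear forms of gentle algebras.
\item[\rm(b)] The types of graphs are exactly the admissible triples. The types of gentle algebras are exactly the admissible triples with $\nabla<v<2N$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{sub:proofA}. We first show how to read the faces from the form.

\subsection{Corners and monomial isometries}

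A \textbf{corner} at a vertex of degree $l$ is one of the $l+1$ positions before, between and after the letters of its word. Write ${}^\bullet h$ and $h^\bullet$ for the corners directly before and after $h$. A function $u$ from the corners to a field $\F$ is \textbf{flat} if
\[
u(\bar h^\bullet)=\eps(h)\,u({}^\bullet h)\qquad\text{for all }h\in H .
\]

The steps ${}^\bullet h\mapsto\bar h^\bullet$ follow the faces. They divide the corners into cycles, one for each face with symbol $0^\pm$, and chains. Each chain leads from the first corner of a vertex $\alpha$ to the last corner of a vertex $\beta$. Put $\Lambda\be_\alpha:=\pm\be_\beta$, where the sign is the product of the $\eps(h)$ along the chain. Then $\Lambda$ is a signed permutation matrix, cf.\ \cite[Subsection 6.3]{JM}. The lengths and signs of its cycles are the symbols $n^\pm$ of $G$ with $n>0$.

\begin{lemma}\label{lem:corner}
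For $\lambda\in\Q^V$ and $x\in K\otimes\Q$ consider the condition
\begin{equation}\label{eq:rep}
\langle x,y\rangle=\lambda\cdot\partial y\qquad\text{for all }y\in K .
\end{equation}
\begin{enumerate}
\item[\rm(a)] The Gram matrix of $K$ has nullity $p^+$ over $\Q$ and $p^++p^-$ over $\F_2$.
\item[\rm(b)] For each $\lambda$ there is a solution $x$, and every solution satisfies $\lambda-\partial x=\Lambda\lambda$.
\item[\rm(c)] If $p^->0$, then there is a solution $x\in K$ if and only if $\lambda\in\Z^V$.
\end{enumerate}
\end{lemma}

For gentle algebras, (a) also follows from \cite{Ho,BH}.

\begin{proof}
We work over an arbitrary field $\F$. Given $x$ and $\lambda$, let $u$ take the value $\lambda_\alpha$ on the first corner of $\alpha$, and put $u(h^\bullet)=u({}^\bullet h)-x_h$. For $y=\sigma(h)[h]$ we have $y_h=1$ and $y_{\bar h}=-\eps(h)$. Hence
\[
\lambda\cdot\partial y-\langle x,y\rangle
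=u({}^\bullet h)-\eps(h)u({}^\bullet\bar h)-x_h
=u({}^\bullet h)-\eps(h)u(\bar h^\bullet).
\]
So \eqref{eq:rep} holds if and only if $u$ is flat. Conversely, if $u$ is flat, the differences $x_h=u({}^\bullet h)-u(h^\bullet)$ satisfy $x_{\bar h}=-\eps(h)x_h$, and thus define an element of $K\otimes\F$. The solutions $(x,\lambda)$ therefore correspond bijectively to flat functions.

A flat function is given by $\lambda$ and one value on each cycle of corners. The only constraint is that the value on a negative cycle is annihilated by $2$. Taking $\lambda=0$ gives (a). The values on the last corners form the vector $\lambda-\partial x$, and also the vector $\Lambda\lambda$. This gives (b).

If $\lambda\in\Z^V$, the flat function vanishing on all cycles is integral, and so is $x$. Conversely, let $x\in K$. Then all values of $u$ at one vertex are congruent modulo $\Z$. If $p^->0$, some value of $u$ is zero. By flatness and connectedness all values are integers, which proves (c).
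\end{proof}

Let $L:=\partial K$. In a normal form, the edge of a leg has image $\be_o+\be_\beta$, a positive loop has image $0$, and a negative loop has image $2\be_o$. Hence $L=\mathsf D_v$ if $\nabla=0$. If $\nabla=1$, then $L=\mathsf A_{v-1}$ up to the signs of the coordinates. In particular, the quadratic form has rank $v-\nabla$.

By \eqref{eq:sym}, an isometry $\theta\colon K(G)\to K(G')$ induces an isometry $\bar\theta\colon L\to L'$ with $\partial'\theta=\bar\theta\partial$. We call $\theta$ \textbf{monomial} if $\bar\theta$ extends to a signed permutation matrix $S\colon\Z^V\to\Z^{V'}$.

\begin{lemma}\label{lem:mono}
Let $\theta\colon K(G)\to K(G')$ be an isometry. Then $G$ and $G'$ have the same $p^+$ and the same $p^-$, and $\bar\theta\Lambda=\Lambda'\bar\theta$ on $L\otimes\Q$. Moreover:
\begin{enumerate}
\item[\rm(a)] If $\theta$ is monomial, then $S\Lambda=\Lambda'S$ and $\tp(G)=\tp(G')$.
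\item[\rm(b)] If $\theta$ is not monomial, then $p^-=0$, and either $\{(v,\nabla),(v',\nabla')\}=\{(4,1),(3,0)\}$ or $(v,\nabla)=(v',\nabla')=(4,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $p^\pm$ agree by Lemma \ref{lem:corner}(a). If $(x,\lambda)$ satisfies \eqref{eq:rep} and $\lambda\in L\otimes\Q$, then $(\theta x,\bar\theta\lambda)$ satisfies it for $G'$. Lemma \ref{lem:corner}(b) now gives $\Lambda'\bar\theta\lambda=\bar\theta\Lambda\lambda$.

(a) The same argument applies to $S$ and all $\lambda\in\Q^V$. So $\Lambda$ and $\Lambda'$ have the same signed cycle type. Also $\nabla=\nabla'$, since $v=v'$ and $L\cong L'$.

(b) If $\nabla\ne\nabla'$, comparing ranks and determinants shows that the two lattices are $\mathsf A_3$ and $\mathsf D_3$. Then $p^-=0$, because a balanced graph has no negative face. If $\nabla=\nabla'=1$, then $\theta$ is monomial, because every automorphism of $\mathsf A_{v-1}$ is a permutation of the coordinates up to a global sign.

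Let $\nabla=\nabla'=0$, so that $v=v'$. The dual lattice of $\mathsf D_v$ is $\Z^v\cup(\Z+\frac12)^v$. For $v\neq4$ its only vectors of length one are the $\pm\be_\alpha$, so $\theta$ is monomial. If $p^->0$, then $\bar\theta(\Z^V)=\Z^{V'}$ by Lemma \ref{lem:corner}(c), and again $\theta$ is monomial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sub:proofA}

(b) The admissible triples are exactly the types of normal forms, by \eqref{eq:euler} and the remarks around it. Together with Proposition \ref{prop:normal} this proves the first claim.

For a gentle algebra we have $2N-v=|Q_1|>0$. If $v=1$, all edges are negative loops, so $\nabla=0$. Thus $\nabla<v<2N$.

Conversely, take a normal form with $\nabla<v<2N$. It has a leg or is unbalanced, so it has a negative edge. If it also has a positive edge, then by connectedness there are neighbouring letters $a$ and $b$ with $\eps(a)=1$ and $\eps(b)=-1$. Sliding $a$ over $b$ lowers the number of positive edges. So we can make all edges negative, and reversals then give $\sigma\equiv+1$. Since $2N>v$, some vertex has degree at least two, and (G1) applies.

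\smallskip
(a) Graphs of equal type have isometric forms by Propositions \ref{prop:move} and \ref{prop:normal}.

\emph{Exceptional pairs have isometric forms.} Appending $a\bar a$ with $\eps(a)=1$ to a word adds a symbol $0^+$ to the type, and a zero row and column to the Gram matrix. We may therefore assume $p^+=0$. It suffices to construct one graph of each of the two types, with equal Gram matrices.

A list $t_1,\dots,t_N$ of vectors $\pm\be_\alpha\pm\be_\beta$ with $\alpha\neq\beta$ defines a graph, provided that it is connected. Its edges $e_i$ satisfy $\partial e_i=t_i$, and every word lists its half-edges by increasing index $i$. The Gram matrix is upper unitriangular, with entries $t_i\cdot t_j$ for $i<j$. So $p^\pm=0$ by Lemma \ref{lem:corner}(a). Flatness at $e_i$ says that the corner values after $e_i$ arise from those before $e_i$ by the reflection in $t_i$. Hence $\Lambda$ is the product of these reflections.

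Consider the simple roots of $\mathsf D_4$,
\[
r_1=\be_1-\be_2,\quad r_2=\be_2-\be_3,\quad r_3=\be_3-\be_4,\quad r_4=\be_3+\be_4 .
\]
Let $\tau$ be the isometry exchanging $r_1$ with $r_4$ and fixing $r_2$ and $r_3$. It maps $\mathsf A_3$ onto the lattice $\mathsf D_3$ on the coordinates $2,3,4$.

The left side of each row of the table is a partition of $4$ into $f$ parts. Divide $\{1,2,3,4\}$ into consecutive intervals of these sizes. List $r_1,r_2,r_3$, writing $r_i$ twice in succession when $i$ and $i+1$ lie in different intervals. Then append $2g$ copies of $r_3$ if $\nabla=1$, and $2g\geq2$ copies of $r_4$ if $\nabla=0$. The list has length $f+2+2g=N$, and its graph has the type on the left of the row.

Applying $\tau$ to the list gives a graph with the same Gram matrix. It is unbalanced, because both $r_3$ and $r_4$ occur. For the five partitions, in the order of the table, its matrix $\Lambda$ is the product of the reflections in
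\[
\{r_4,r_2,r_3\},\qquad\{r_4,r_2\},\qquad\{r_4,r_3\},\qquad\{r_4\},\qquad\emptyset .
\]
On the coordinates $2,3,4$ these products have the signed cycle types on the right of the first five rows. In the last two rows the vertex $1$ is also present, and it contributes $1^+$.

\emph{There are no other coincidences.} Let $\theta$ be an isometry between graphs of different types. By Lemma \ref{lem:mono} they have the same $p^+$, they have $p^-=0$, and there are two cases.

Suppose that $(v,\nabla)=(4,1)$ and $(v',\nabla')=(3,0)$. After switching and renumbering, $L=\mathsf A_3$ and $\Lambda$ is one of the five permutations used above. The map $\bar\theta\tau^{-1}$ is an isometry of $\mathsf D_3$, hence a signed permutation. So $\Lambda'$ has the signed cycle type of $\tau\Lambda\tau^{-1}$ on $\mathsf D_3$. This gives one of the first five rows.

Suppose that $(v,\nabla)=(v',\nabla')=(4,0)$. Then $\Lambda$ and $\Lambda'$ have the same characteristic polynomial, and each has an even number of negative cycles. The five cycle types without negative cycles have distinct polynomials. The other six types are
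\[
1^-1^-1^+1^+,\quad 2^-1^-1^+,\quad 2^+1^-1^-,\quad 3^-1^-,\quad 2^-2^-,\quad 1^-1^-1^-1^- .
\]
Their polynomials are also distinct, namely
\[
(z^2-1)^2,\quad z^4-1,\quad (z-1)(z+1)^3,\quad (z^3+1)(z+1),\quad (z^2+1)^2,\quad (z+1)^4 .
\]
Only the first two occur among the former five, for $2^+2^+$ and $4^+$. This gives the last two rows.\qed

\subsection{Applications}\label{sub:appl}

The surface of a gentle algebra \cite{OPS} is the thickening of its graph. A face with symbol $n^\pm$ is a boundary component with $n$ marked points, or a puncture if $n=0$. The genus is the number $g$ in \eqref{eq:euler}. Theorem \ref{thm:A} therefore gives the following.

\begin{corollary}
Let $A$ and $A'$ be gentle algebras with congruent Cartan matrices, whose types do not form an exceptional pair. Then they have the same number of arrows and homeomorphic marked surfaces.
\end{corollary}

\begin{example}\label{ex:three}
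(a) The path algebra of $1\to2\to3$ has type $(3,1,\{4^+\})$. Impose the zero relation and add an arrow $1\to3$. The new gentle algebra has the same Cartan matrix and has type $(3,0,\{2^-,1^-\})$. This is the smallest exceptional pair.

(b) By Theorem \ref{thm:A}(b) there are gentle algebras of types
\[
(8,0,\{2^+,2^+,0^-,0^-\})\qquad\text{and}\qquad(8,0,\{1^-,1^-,1^+,1^+,0^-,0^-\}).
\]
Their Euler quadratic forms are equivalent, since $L=\mathsf D_4$ for both. Their Coxeter polynomials equal $(z-1)^4(z^2-1)^2$ by \cite[Theorem C]{JM}. Their Cartan matrices have the same elementary divisors by \cite{Ho,BH}. Nevertheless these matrices are not congruent.

(c) The algebras $A^{(0)}$ and $A^{(2)}$ discussed in \cite[Subsection 4.5]{JM} are not derived equivalent, by a result of Amiot. Both have type $(5,1,\{4^+\})$. So their Cartan matrices are congruent and their root categories are equivalent.
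\end{example}

A \textbf{skew-gentle algebra} $A$ \cite{GP} is obtained from a gentle algebra $B$ by choosing $s$ loops $\eta$ of its quiver, called special, and replacing each relation $\eta^2$ by $\eta^2-\eta$. Each special loop gives a symbol $0^-$ in $\tp(B)=(N,\nabla,\cF)$. Define $\tp(A)$ by replacing $N$ with $N+s$, and these $s$ symbols with $1^-$. Symmetrized Cartan matrices of skew-gentle algebras were recently used in \cite{Xi}. For the bilinear form we obtain the following.

\begin{corollary}\label{cor:skew}
The Cartan matrices of two skew-gentle algebras are congruent over $\Z$ if and only if their types are equal or form an exceptional pair. Each of these matrices is congruent to the Cartan matrix of a gentle algebra.
\end{corollary}

\begin{proof}
The paths that are non-zero in $B$ form a basis of $A$. At a vertex $i$ with special loop $\eta$, the idempotent $1_i$ splits into the primitive idempotents $\eta$ and $1_i-\eta$. Hence another basis of $A$ consists of the primitive idempotents and the products $\xi p\xi'$. Here $p$ is a non-trivial basis path which neither starts nor ends with a special loop, and $\xi,\xi'$ are primitive idempotents at its ends.

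In the graph of $B$, a special loop is a subword $h\bar h$. The paths $p$ above correspond to pairs of distinct positions in a word, where each such subword counts as one position.

Replace each of these subwords by $h_1h_2$, and add a new vertex with word $\bar h_1\bar h_2$. Put $\sigma(\bar h_2)=-1$ and $\sigma=+1$ elsewhere. The two contributions to $\langle[h_1],[h_2]\rangle$ cancel, so \eqref{eq:form} for the new graph has Gram matrix $C_A$. The face $\{\bar h\}$ is replaced by a face with symbol $1^-$. In the face of $h$, this half-edge is replaced by $h_1,\bar h_2$, which does not change the symbol. So the new graph has type $\tp(A)$. This type satisfies $\nabla<v<2N$ because $\tp(B)$ does, and Theorem \ref{thm:A} applies.
\end{proof}

\section{Roots and root categories}

The following is the full version of Theorem B. We write $\|\lambda\|_1=\sum_\alpha|\lambda_\alpha|$.

\begin{theorem}\label{thm:B}
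Let $A$ and $A'$ be gentle algebras.
\begin{enumerate}
\item[\rm(a)] We have $\rP(A)=\{x\in K_0(\per A):\|\partial x\|_1\le2\}$.
\item[\rm(b)] An isometry $K_0(\per A)\to K_0(\per A')$ maps $\rP(A)$ onto $\rP(A')$ if and only if it is monomial.
\item[\rm(c)] Every $k$-linear triangle equivalence $\cR(A)\to\cR(A')$ induces a monomial isometry.
\item[\rm(d)] Such an equivalence exists if and only if a monomial isometry exists, and this holds if and only if $\tp(A)=\tp(A')$.
\end{enumerate}
\end{theorem}

By (a), the set $\rP(A)$ is the full preimage under $\partial$ of $\Delta\cup\{0\}$, where $\Delta$ is the root system of type $\mathbb A_{v-1}$ if $\nabla_A=1$ and of type $\mathbb C_v$ if $\nabla_A=0$. It is thus an untwisted extended affine root system. The possibility of such a description was raised in \cite[Subsection 5.3]{JM}.

\subsection{Rigid periodic complexes}

A root category may contain objects which are not foldings. The next lemma adapts the familiar principle that rigid objects are gradable, cf.\ \cite{KMV}.

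\begin{lemma}\label{lem:rigid}
Let $k$ be algebraically closed. Let $X\in\cR(A)$ have local endomorphism ring and satisfy $\Hom(X,X[1])=0$. Then $X$ is isomorphic to the folding of an indecomposable perfect complex.
\end{lemma}

\begin{proof}
Let $d$ be the differential of $X$. The group $\Gamma=\mathrm{Aut}(X^0)\times\mathrm{Aut}(X^1)$ acts on the variety of all differentials on $X^0\oplus X^1$. The tangent space at $d$ is contained in the space of odd cycles of the endomorphism complex of $X$. The dimension of the orbit of $d$ equals that of the space of odd boundaries. These two spaces coincide by assumption, so the orbit is open.

The scalars $t\in k^\times$ for which $td$ lies in this orbit form an open subgroup, hence all of $k^\times$. So the linear algebraic group $\{(\gamma,t)\in\Gamma\times k^\times:\gamma d\gamma^{-1}=td\}$ maps onto $k^\times$, and so does a maximal torus in it. There is therefore a cocharacter $\gamma(t)$ of $\Gamma$ with $\gamma(t)d\gamma(t)^{-1}=t^md$ for some $m\ne0$.

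The weight spaces $X^i_j$ of this cocharacter are projective modules, and $d(X^i_j)\subseteq X^{i+1}_{j+m}$. Thus $X$ is a direct sum of foldings of bounded complexes. Decompose these into indecomposables. Since $\End(X)$ is local, only one of the resulting foldings is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

(a) The inclusion $\subseteq$ follows from (G4). Conversely, let $\|\partial x\|_1\le2$. If $q_A(x)\le1$, then $x\in\rP(A)$ by (G4). Otherwise we may assume $\partial x=2\be_\alpha$. Choose an edge $e$ between $\alpha$ and a vertex $\beta$, with $\beta\neq\alpha$ unless $v=1$. Then $\partial(x-e)=\be_\alpha-\be_\beta$. By (G4), $x-e=\pm\inc(w)$ for a walk $w$, whose length must be even. Reversing a walk of even length changes the sign of $\inc(w)$. So we may take $x-e=\inc(w)$, and then $w$ leads from $\alpha$ to $\beta$. Hence $x=\inc(we)\in\rP(A)$.

(b) Monomial isometries preserve $\|\partial x\|_1$, so one implication follows from (a). For the other, let $\theta$ map $\rP(A)$ onto $\rP(A')$. If both graphs are balanced, $\theta$ is monomial by Lemma \ref{lem:mono}(b). Otherwise we may assume, by symmetry, that $G$ is unbalanced. By (a), the following then holds:
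\begin{equation}\label{eq:long}
\text{for each }\alpha\in V\text{ there is an }x\text{ with }\partial x=\pm2\be_\alpha\text{ and }\|\partial'\theta x\|_1\le2 .
\end{equation}
An integral vector of Euclidean length $2$ and $1$-norm at most $2$ has the form $\pm2\be_\beta$. So \eqref{eq:long} shows that $G'$ is unbalanced and that $\bar\theta$ is a signed permutation.

(c) Let $\Phi$ be an equivalence and $\theta$ the induced isometry. As in (b), we may assume that $G$ is unbalanced, and it suffices to prove \eqref{eq:long}. A normal form of $G$ with root $\alpha$ has a negative loop. By Proposition \ref{prop:move}, this loop gives an object $X\in\cR(A)$ with
\[
\partial[X]=\pm2\be_\alpha,\qquad \End(X)\cong k[t]/(t^2),\qquad \Hom(X,X[1])=0 .
\]
The object $\Phi X$ has the last two properties as well. After extending scalars to an algebraic closure $\bar k$, it satisfies the hypotheses of Lemma \ref{lem:rigid}. So $\theta[X]\in\rP(A'\otimes_k\bar k)$, and (a) gives $\|\partial'\theta[X]\|_1\le2$.

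(d) An equivalence gives a monomial isometry by (c). A monomial isometry forces equal types by Lemma \ref{lem:mono}(a). Equal types give an equivalence by Propositions \ref{prop:move} and \ref{prop:normal}.\qed

\section{Isometries and triangle equivalences}

The main result of this section is the following. By Theorem \ref{thm:B}(b),(c) and Lemma \ref{lem:mono}(b), it implies Theorem C.

\begin{theorem}\label{thm:C}
Let $G$ be a graph with $p^+=p^-=0$. Then every monomial isometry $K(G)\to K(G')$ is a composite of isometries given by moves and by isomorphisms of graphs. In particular, every monomial isometry between gentle algebras of finite global dimension is induced by a $k$-linear triangle equivalence of their root categories.
\end{theorem}

\subsection{Rooted isometries and transport}

Fix roots $o$ of $G$ and $o'$ of $G'$. An isometry is \textbf{rooted} if it is monomial with a matrix $S$ such that $S\be_o=\be_{o'}$. This $S$ is unique, since $L+\Z\be_o=\Z^V$. An isometry is \textbf{elementary} if it is a composite of isometries given by root-preserving isomorphisms and by moves other than switching at the root. Elementary isometries are rooted. A sequence of such moves leading from $G$ to a copy of $G$ gives an elementary automorphism, which sends the old basis to the new one.

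From now on we denote an edge, and its basis vector, by its first half-edge in the root word. Let $G$ be a normal form whose last block is a positive handle $bc\bar b\bar c$ or a positive face block $c\ell_1\cdots\ell_n\bar c$. The root word then ends with $Y=cX\bar c$, where $X=\bar b$ or $X=\ell_1\cdots\ell_n$. Let $G_0$ be the normal form obtained by deleting the last block. Put $K_0=K(G_0)\subseteq K$, and let $U_0\subseteq K_0$ be the span of the loops of $G_0$.

\begin{lemma}\label{lem:transport}
Let $\gamma\in U_0$. Assume that $\partial\gamma=0$, or that $X$ consists of legs and $\partial\gamma=-2\be_o$. Then some sequence of slides has the following effect.
\begin{itemize}
\item The words and the vector $c$ are unchanged.
\item Modulo $\Z c$, the vector $\gamma$ is added to the edges of $X$, and all other edges are unchanged.
\item The function $\sigma$ is unchanged if $\partial\gamma=0$. Otherwise it changes exactly on $Y$.
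\end{itemize}
\end{lemma}

\begin{proof}
We can move $Y$ to any position of the root word by sliding the other letters over $c$ or $\bar c$. This changes no sign, and it changes the other edges only by multiples of $c$.

Let $d$ be either half-edge of a loop of $G_0$. Move $Y$ directly before $d$, slide $Y$ over $d$, and move $Y$ back to the end. The vector $c$ is unchanged, because $\sigma(c)=-\sigma(\bar c)$. Modulo $\Z c$, the edge of each $h\in X$ changes by $-\sigma(h)\sigma(d)[d]$. On $Y$, the function $\sigma$ is multiplied by $\eps(d)$.

A positive loop can thus be added with either sign. Negative loops are added with alternating signs, beginning with a minus sign when $X$ consists of legs. Every $\gamma$ as in the statement is a sum of this kind.
\end{proof}

We also need the following result, see also \cite[Section 3]{BM}.

\begin{theorem}[A'Campo \cite{AC}]\label{thm:AC}
Let $m\geq3$ be odd. Let $R$ be the lattice with basis $\delta_1,\dots,\delta_{m-1}$ and the alternating form with $(\delta_j,\delta_{j+1})=1$ and $(\delta_i,\delta_j)=0$ for $|i-j|>1$. Let the $j$-th generator of the braid group on $m$ strands act by $x\mapsto x+(x,\delta_j)\delta_j$. Then the pure braid group maps onto the group of all isometries of $R$ that are congruent to the identity modulo $2$.
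\end{theorem}

\subsection{Proof of Theorem \ref{thm:C}}

Let $\theta$ be monomial. Choose the root $o$ in a negative face of $G$ if there is one, and arbitrarily otherwise. After a switching of $G'$ we may assume that $\theta$ is rooted. By Lemma \ref{lem:mono}(a), the two graphs have the same type and the same root symbol. By Proposition \ref{prop:normal} we may thus assume that $G=G'$ is in normal form. We show by induction on the number of blocks that $\theta$ is elementary. The form on $K$ is non-degenerate by Lemma \ref{lem:corner}(a).

The matrix $S$ commutes with $\Lambda$. Its underlying permutation therefore fixes the vertices of the root face, and permutes the other faces preserving symbols and cyclic orders. Every such permutation comes from an elementary automorphism. Indeed, we can interchange face blocks, and we can rotate the legs of $a\ell_1\cdots\ell_n\bar a$ by sliding $\ell_n$ over $\bar a$; afterwards we normalize $\sigma$. So we may assume that $S$ is diagonal. It is then a constant sign on each face, and it is $+1$ on the root face.

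In Cases 1 and 2 we reduce to the situation where $\theta$ fixes the edges of the last block and $\theta(K_0)=K_0$. This suffices. The restriction to $K_0$ is elementary by induction, and moves of $G_0$ can be carried out in $G$ with the last block left at the end of the root word.

\smallskip
\emph{Case 1: the last block is a positive handle $bc\bar b\bar c$.} The sublattice $M=\Z b\oplus\Z c$ lies in $\ker\partial$, it is orthogonal to $K_0$, and $\langle b,c\rangle=1$. Sliding $\bar b$ over $\bar c$ gives $b\mapsto b-c$, and sliding $c$ over $\bar b$ gives $c\mapsto c+b$. So all of $\mathrm{SL}(M)$ is elementary.

Let $R_0=K_0\cap\ker\partial$, which is contained in $U_0$. For $\gamma\in R_0$, Lemma \ref{lem:transport} and an element of $\mathrm{SL}(M)$ give an elementary automorphism $T_\gamma$ with $c\mapsto c$, $b\mapsto b+\gamma$ and $T_\gamma x\in x+\Z c$ for $x\in K_0$. Since $\langle T_\gamma b,T_\gamma x\rangle=0$, we obtain
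\[
T_\gamma(ib+jc+x)=ib+(j-\langle\gamma,x\rangle)c+x+i\gamma\qquad(x\in K_0).
\]

Write $\theta c=ib+jc+x$ with $x\in R_0$. Since $\theta b\in M\oplus R_0$ and $\langle\theta b,\theta c\rangle=1$, the integers $i$, $j$ and the ideal $\langle R_0,x\rangle$ generate $\Z$. We now compose $\theta$ with elementary automorphisms.
\begin{itemize}
\item Using $\mathrm{SL}(M)$, make $j=0$.
\item Apply a $T_\gamma$ for which $\langle\gamma,x\rangle$ generates $\langle R_0,x\rangle$. This makes $i$ and $j$ coprime.
\item Using $\mathrm{SL}(M)$, obtain $\theta c=b+x'$ with $x'\in R_0$.
\item Apply $T_{-x'}$ and then an element of $\mathrm{SL}(M)$, to obtain $\theta c=c$.
\end{itemize}
Now $\theta b=b+j'c+y$ with $y\in R_0$. Applying $T_{-y}$ and a power of $b\mapsto b-c$ gives $\theta b=b$. Then $\theta$ also preserves $M^\perp=K_0$.

\smallskip
\emph{Case 2: the last block is a positive face block $c\ell_1\cdots\ell_n\bar c$.} Here $n\ge1$. Write $\partial\ell_i=\be_o+\be_{\beta_i}$, and let $s$ be the sign of $S$ on this face. Then
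\[
s\,\theta\ell_1\in\ell_1+\gamma+\Z c\qquad\text{for some }\gamma\in U_0\text{ with }\partial\gamma=(s-1)\be_o .
\]
Apply Lemma \ref{lem:transport} to $\gamma$. If $s=-1$, also reverse the edges of the block and switch at all $\beta_i$. This gives an elementary automorphism which preserves $\Z c$, has sign $s$ on this face, and agrees with $\theta$ on $\ell_1$ modulo $\Z c$. So we may assume that $s=1$ and $\theta\ell_1\in\ell_1+\Z c$. Sliding all the legs $\ell_i$ over $\bar c$ adds $c$ to each of them, so we may even assume that $\theta\ell_1=\ell_1$.

By \eqref{eq:form} we have
\[
\langle c,y\rangle=(\be_{\beta_1}+\dots+\be_{\beta_n})\cdot\partial y,
\qquad
\langle\ell_i-\ell_{i+1},y\rangle=\be_{\beta_i}\cdot\partial y\quad(1\le i<n).
\]
The right-hand sides do not change when $y$ is replaced by $\theta y$. By non-degeneracy, $\theta$ fixes $c$ and all $\ell_i-\ell_{i+1}$. It is therefore the identity on the span $M$ of the block. The Gram matrix is block triangular with $\langle M,K_0\rangle=0$, so the form is non-degenerate on $M$. Hence $K_0=\{y:\langle M,y\rangle=0\}$, and $\theta(K_0)=K_0$.

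\smallskip
\emph{Case 3: the only block is a twisted handle $bc\bar b\bar c$.} There is only one face, so $S=1$. As $\ker\partial=\Z c$, we have $\theta x=x+\psi(x)c$ for a linear form $\psi$. The form $\langle c,-\rangle=-\langle-,c\rangle$ equals $1$ on $b$ and vanishes on the other edges. The equation $\langle\theta x,\theta b\rangle=\langle x,b\rangle$ gives $\psi(x)=\psi(b)\langle c,x\rangle$. So $\theta$ is a power of $b\mapsto b+c$, which is the slide of $\bar b$ over $\bar c$.

\smallskip
\emph{Case 4: all blocks are negative face blocks.} Let $a_1,\dots,a_m$ be their loops. If $m>0$, the root face is negative by the choice of $o$, so $m$ is odd.

Slide all legs of the $j$-th block over $\bar a_j$ and normalize $\sigma$. This gives an elementary automorphism $\zeta_j$ with $\ell\mapsto a_j-\ell$ on these legs. It fixes all loops, and its matrix $S$ is $-1$ on the $j$-th face and $+1$ elsewhere. Using the $\zeta_j$ we may assume that $S=1$. If $m\le1$, then $\partial$ is injective and $\theta=1$. So let $m\ge3$.

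We have $\langle a_j,a_j\rangle=2$, and $\langle a_i,a_j\rangle=4$ and $\langle a_j,a_i\rangle=0$ for $i<j$. The lattice $R=\ker\partial$ has the basis $\delta_j=a_{j+1}-a_j$. With the form $\frac12\langle-,-\rangle$ it is the non-degenerate lattice of Theorem \ref{thm:AC}.

For $x\in R^\perp$ we have $\theta x-x\in R\cap R^\perp=0$. So an isometry with $S=1$ is the identity on $R^\perp$, and it is determined by its restriction to $R$. The $j$-th block contains a leg $\ell$, and $a_j-2\ell\in R^\perp$ by \eqref{eq:form}. Thus
\[
\theta a_j-a_j=2(\theta\ell-\ell)\in2R ,
\]
and $\theta|_R$ is congruent to the identity modulo $2$.

Now slide the $j$-th block over $a_{j+1}$ and normalize $\sigma$. This interchanges two blocks and replaces $(a_j,a_{j+1})$ by $(a_{j+1},2a_{j+1}-a_j)$. On $R$, this change of basis is $x\mapsto x+\frac12\langle x,\delta_j\rangle\delta_j$. If we perform such interchanges and their inverses according to a pure braid, every block returns to its place. We obtain an elementary automorphism with diagonal $S$. Composing with some of the $\zeta_j$ makes $S=1$ without changing the action on $R$. By Theorem \ref{thm:AC}, one of these automorphisms agrees with $\theta$ on $R$, and hence equals $\theta$.

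\smallskip
This proves the first assertion. The second follows from (G3) and Proposition \ref{prop:move}.\qed

\medskip
The last example shows that the assumption on the global dimension cannot be dropped.

\begin{example}\label{ex:nolift}
Let $A$ be given by the quiver $1\rightleftarrows2$ with both compositions zero. Its graph consists of two parallel edges, and $\langle x,y\rangle=(x_1+x_2)(y_1+y_2)$. The isometry which fixes $[P_1]$ and sends $[P_2]$ to $2[P_1]-[P_2]$ preserves $\partial$, so it is monomial.

Suppose that it is induced by an autoequivalence $\Phi$. By Lemma \ref{lem:rigid}, the object $\Phi P_2$ becomes the folding of an indecomposable perfect complex over $\bar k$. The indecomposable perfect complexes are the strings $\cdots\to P_1\to P_2\to P_1\to\cdots$ of finite length, see \cite[Subsection 3.3]{JM}. The only ones of class $2[P_1]-[P_2]$ are the even shifts of $Y=(P_1\to P_2\to P_1)$. The identity of $P_1$ gives a non-zero morphism $Y\to Y[2]$. So the folding of $Y$ has an endomorphism ring of dimension at least two, which contradicts $\End(P_2)=k$.
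\end{example}

\end{document}
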